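\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\pn}{{\mathbb{P}^n}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\opn}{\mathcal{O}_{\mathbb{P}^n}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\Ts}{\mathcal{T}_\sigma}
\newcommand{\tr}{\mathrm{t}}

\newtheorem{mthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Stability for pencils of quadrics]{Stability of logarithmic sheaves of pencils of quadrics via Pl\"ucker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Logarithmic sheaves. Slope-stability. Pencils of quadrics. Matrices of linear forms.}
\subjclass[2020]{14J60; 14M10; 14M15}

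\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Faenzi, Jardim and Vall\`es that determines which pencils of quadrics have a slope-stable or slope-semistable logarithmic tangent sheaf. In the main case, a destabilizing subsheaf has linear Pl\"ucker coordinates, and these directly exhibit a quadric of large corank in the pencil. The proof needs no classification of pencils and no cohomology vanishing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\kappa$ of characteristic different from $2$ and an integer $n\ge2$, and put $R=\kappa[x_0,\dots,x_n]$. A \emph{pencil of quadrics} in $\pn$ is a pair $\sigma=(f_1,f_2)$ of linearly independent quadratic forms in $R$. Faenzi, Jardim and Vall\`es \cite{FJV} attach to it the \emph{logarithmic tangent sheaf}
\[
\Ts=\ker\Big(\nabla\sigma\colon\opn^{\oplus(n+1)}\longrightarrow\opn(1)^{\oplus2}\Big),
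\]
where $\nabla\sigma$ is the Jacobian matrix. The \emph{singular divisor} of $\sigma$ is cut out by the greatest common divisor of the $2\times2$ minors of $\nabla\sigma$, and a hyperplane contained in it is a \emph{singular hyperplane} of $\sigma$. The pencil is \emph{compressible} if, in suitable linear coordinates, some variable is absent from both $f_1$ and $f_2$, and \emph{incompressible} otherwise.

We write $\mu=c_1/\operatorname{rk}$ for the slope. A torsion-free sheaf $\cale$ is \emph{slope-stable} if $\mu(\calk)<\mu(\cale)$ for all subsheaves $\calk$ with $0<\operatorname{rk}\calk<\operatorname{rk}\cale$. It is \emph{slope-semistable} if the weak inequalities hold, and \emph{slope-unstable} if one of them fails. The subject of this note is the first main theorem of \cite{FJV}.

\begin{mthm}[{\cite[Theorem 1]{FJV}}]\label{main}
For a pencil of quadrics $\sigma$ in $\pn$, denote by $r_0$ the largest corank of the Hessian matrix of a member of the pencil.
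\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{one} The following are equivalent: the singular divisor is a pair of distinct hyperplanes or a double hyperplane; $c_1(\Ts)=0$; $\Ts\simeq\opn^{\oplus(n-1)}$.
\item\label{two} Suppose that $\sigma$ has exactly one singular hyperplane, and that it is simple. Then $c_1(\Ts)=-1$, and slope-stability of $\Ts$ is equivalent to incompressibility of $\sigma$.
\item\label{three} For a compressible pencil without singular hyperplanes, $\Ts$ is slope-unstable.
\item\label{four} For an incompressible pencil without singular hyperplanes, $\Ts$ is:
\begin{enumerate}[label=\roman*)]
\item slope-stable if $2r_0<n+1$;
\item slope-semistable but not slope-stable if $2r_0=n+1$;
\item slope-unstable if $2r_0>n+1$.
\end{enumerate}
\end{enumerate}
\end{mthm}

The difficulty lies in item \ref{four}. In \cite[Section 4]{FJV}, stability for pencils with a smooth member is obtained by restricting $\Ts$ to a linear space disjoint from the Jacobian scheme and resolving its exterior powers. The other pencils are studied through the Kronecker--Weierstrass normal form and the scroll swept out by the vertices of their members. Those of constant rank require, in addition, the simplicity of $\Ts$, an $\mathrm{SL}_2$-equivariance argument and a direct computation in $\PP^5$.

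Two other works are closely related. Cascini \cite[Theorem 3.1]{C} had shown, by cohomological methods, that for complex matrices of linear forms with two rows and an odd number of columns, slope-stability of the cokernel is equivalent to GIT-stability of the matrix. This anticipates the numerical criterion of item \ref{four} for even $n$. More recently, Jardim, Monteiro and Nasrollah Nejad \cite{JMN} determined the lowest degree of a syzygy for all $2\times4$ matrices of linear forms, by going through their normal forms.

Our approach is to write down a destabilizing subsheaf explicitly. Such a subsheaf has $c_1=-1$, so its Pl\"ucker coordinates are linear forms. We show in Section \ref{basic} that, if its rank $p$ is at least $2$, then it lies in $W\otimes\opn$ for a constant subspace $W$ of dimension $p+1$. In Section \ref{stability} we see that $W$ is killed by the Hessian of a member of the pencil, so that
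\[
p+1\le r_0.
\]
Both steps come from one elementary fact on matrices of rank one. The case $p=1$ matters only in $\PP^3$, where a short direct argument gives the same inequality. Stability and semistability then follow together.

The reduction to $c_1=-1$ and the subsheaf of Lemma \ref{koszul} come from \cite{FJV}; both are proved again here. Lemma \ref{rankone} is classical. Lemma \ref{plucker} is a coordinate version of the classical description of linear spaces on a Grassmannian; see Eisenbud and Harris \cite{EH} for related results on matrices of low rank and sheaves with first Chern class $1$. Lemma \ref{dim3} combines two known ideas: pencils of symmetric matrices of constant rank have even rank, cf.\ \cite{IL}, and a matrix intertwining a cyclic matrix with its transpose is symmetric \cite{TZ}. None of the cited results is assumed in the proofs.

\section{Basic material}\label{basic}

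\subsection{General setup}

Put $V=\kappa^{n+1}$ and let $F$ be the field of fractions of $R$. We refer to the elements of $V\subset V\otimes F$ as constant vectors. The rank of a matrix with entries in $R$ is its rank over $F$.

\begin{lemma}\label{rankone}
Let $M$ be a matrix of linear forms of rank at most $1$, two of whose columns are linearly independent over $\kappa$. Then $M=cu$, where $c$ is a non-zero constant column and $u$ is a row of linear forms.
\end{lemma}

\begin{proof}
Divide a non-zero row of $M$ by the greatest common divisor of its entries, and call the result $u$. Each row of $M$ is an $F$-multiple of $u$, hence an $R$-multiple, because the entries of $u$ are coprime. So $M=cu$ for a column $c$ of polynomials, and one of $c,u$ is constant while the other is linear. If $u$ were constant, all columns of $M$ would be proportional over $\kappa$.
\end{proof}

Let $A_1,A_2$ be the Hessian matrices of $f_1,f_2$. The rows of $\nabla\sigma$ are $x^\tr A_1$ and $x^\tr A_2$, where $x=(x_0,\dots,x_n)^\tr$. Therefore
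\[
H^0(\Ts)=\{w\in V\mid\nabla\sigma\cdot w=0\}=\ker A_1\cap\ker A_2.
\]
A variable is absent from $f_i$ exactly when the corresponding basis vector lies in $\ker A_i$. Thus
\begin{equation}\label{incompressible}
\sigma\text{ is incompressible}\iff\nabla\sigma\text{ kills no non-zero constant vector}.
\end{equation}

The matrix $\nabla\sigma$ has rank $2$. Otherwise, as its rows are independent over $\kappa$, Lemma \ref{rankone} would force its columns to be proportional over $\kappa$. Then $\ker A_1\cap\ker A_2$ would be a hyperplane, and $f_1,f_2$ would be multiples of the same square.

Let $l\in\{0,1,2\}$ be the degree of the singular divisor. The image of $\bigwedge^2\nabla\sigma$ is isomorphic to $\cali_Z(2-l)$, with $Z$ of codimension at least $2$. So the image of $\nabla\sigma$ has first Chern class $2-l$, and
\begin{equation}\label{chern}
\operatorname{rk}(\Ts)=n-1,\qquad c_1(\Ts)=l-2.
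\end{equation}

\subsection{Subsheaves of a trivial bundle}

Consider a subsheaf $\calk\subset V\otimes\opn$ of rank $p\ge1$, and write $c_1(\calk)=-e$. The sections of its twists span a $p$-dimensional $F$-subspace $K\subset V\otimes F$. The induced morphism
\[
\opn(-e)\simeq\Big(\bigwedge\nolimits^p\calk\Big)^{\vee\vee}\longrightarrow\bigwedge\nolimits^pV\otimes\opn
\]
is a non-zero element $\omega\in\bigwedge^pV\otimes R_e$, which spans $\bigwedge^pK$ over $F$. In other words, $K$ has Pl\"ucker coordinates which are forms of degree $e$. In particular $e\ge0$.

\begin{lemma}\label{plucker}
With this notation:
\begin{enumerate}[label=\roman*)]
\item if $e=0$, then $K=W\otimes F$ for a subspace $W\subset V$ of dimension $p$;
\item if $e=1$, $p\ge2$ and $K\cap V=0$, then $K\subset W\otimes F$ for a subspace $W\subset V$ of dimension $p+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick a point $o\in\kappa^{n+1}$ with $\omega(o)\ne0$. Since $\omega(o)$ satisfies the Pl\"ucker relations, there is a basis $v_1,\dots,v_{n+1}$ of $V$ with $\omega(o)=v_1\wedge\dots\wedge v_p$. Let $\ell$ be the coefficient of $v_1\wedge\dots\wedge v_p$ in $\omega$. Then $\ell(o)=1$, and all other coordinates of $\omega$ vanish at $o$.

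As $\ell\neq0$, in this basis $K$ is spanned by the columns of a matrix
\[
\begin{pmatrix} I_p\\ \ell^{-1}M\end{pmatrix}
\]
whose maximal minors are the coordinates of $\ell^{-1}\omega$. Looking at the maximal minors that use exactly one or exactly two rows of the lower block, we find, up to sign:
\begin{enumerate}[label=\alph*)]
\item each entry of $M$ is one of the other coordinates of $\omega$, hence a form of degree $e$ vanishing at $o$;
\item each $2\times2$ minor of $M$ is $\ell$ times a coordinate of $\omega$.
\end{enumerate}
If $e=0$, then a) gives $M=0$, which proves i).

Now make the assumptions of ii). Let $y_1,\dots,y_n$ be a basis of the linear forms vanishing at $o$, so that $R=\kappa[\ell,y_1,\dots,y_n]$. The $2\times2$ minors of $M$ lie in $\kappa[y_1,\dots,y_n]$ by a) and are divisible by $\ell$ by b). So they vanish, and $M$ has rank at most $1$.

The $p\ge2$ columns of $M$ are independent over $\kappa$, since a relation $Ma=0$ with $a\in\kappa^p$ gives the vector $(a,0)\in K\cap V$. Lemma \ref{rankone} yields $M=cu$ with $c\neq0$ constant. We take for $W$ the span of $v_1,\dots,v_p$ and of the vector $(0,c)$.
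\end{proof}

\section{Stability of the logarithmic tangent sheaf}\label{stability}

\subsection{Subsheaves and singular quadrics}

The following is the main step of the proof.

\begin{proposition}\label{bound}
Let $\sigma$ be incompressible and let $\calk\subset\Ts$ be a subsheaf of rank $p\ge1$. Then $c_1(\calk)\le-1$. If equality holds and $p\ge2$, then $p+1\le r_0$.
\end{proposition}

\begin{proof}
The space $K$ attached to $\calk$ is killed by $\nabla\sigma$, so $K\cap V=0$ by \eqref{incompressible}. Hence $c_1(\calk)\le-1$ by Lemma \ref{plucker}\,i).

Assume $c_1(\calk)=-1$ and $p\ge2$, and take $W$ as in Lemma \ref{plucker}\,ii). In a basis of $W$, the restriction of $\nabla\sigma$ to $W\otimes F$ is a $2\times(p+1)$ matrix of linear forms. It has rank at most $1$, as it kills the $p$-dimensional space $K$. Its columns are independent over $\kappa$ by \eqref{incompressible}. By Lemma \ref{rankone}, its two rows are dependent over $\kappa$: there are constants $(z_1,z_2)\ne(0,0)$ with
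\[
x^\tr(z_1A_1+z_2A_2)\,w=0\qquad\text{for all }w\in W.
\]
Thus $W\subset\ker(z_1A_1+z_2A_2)$, and $p+1\le r_0$.
\end{proof}

The bound is attained by the Koszul subsheaves of \cite[Section 4.1]{FJV}.

\begin{lemma}\label{koszul}
If $\sigma$ is incompressible and $r_0\ge2$, then $\Ts$ has a subsheaf $\calr$ of rank $r_0-1$ with $c_1(\calr)=-1$.
\end{lemma}

\begin{proof}
Choose the generators of the pencil so that $W=\ker A_1$ has dimension $r_0$. On $W\otimes\opn$, the first row of $\nabla\sigma$ vanishes. The second consists of $r_0$ linear forms, which are independent by \eqref{incompressible} and so define a linear space $L$ of codimension $r_0\ge2$. The sheaf $\calr=\Ts\cap(W\otimes\opn)$ fits into
\[
0\to\calr\to W\otimes\opn\to\cali_L(1)\to0,
\]
which gives its rank and first Chern class.
\end{proof}

\subsection{Subsheaves of rank one in dimension 3}

In $\PP^3$, the inequality $p+1\le r_0$ also holds for $p=1$.

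\begin{lemma}\label{dim3}
Let $n=3$. If $\Ts$ has a subsheaf of rank $1$ with $c_1=-1$, then $r_0\ge2$.
\end{lemma}

\begin{proof}
Suppose $r_0\le1$. We first check that some member of the pencil has invertible Hessian. If not, the morphism
\[
z_1A_1+z_2A_2\colon\calo_{\PP^1}(-1)^{\oplus4}\to\calo_{\PP^1}^{\oplus4}
\]
has rank $3$ at every point. Its image is then a subbundle $\cale$ of rank $3$, and the transposed matrix has image isomorphic to $\cale^\vee(-1)$. By symmetry $\cale\simeq\cale^\vee(-1)$, so $2\deg\cale=-3$, which is absurd.

We may therefore assume that $A_1$ is invertible. The eigenspaces $\ker(A_2-tA_1)$ of $C=A_1^{-1}A_2$ are one-dimensional. So $C$ is cyclic, and any matrix commuting with $C$ is a polynomial in $C$.

The Pl\"ucker vector of the given subsheaf is $\omega=Nx$ for a constant matrix $N\ne0$. It satisfies $x^\tr A_iNx=0$, so $A_1N$ and $A_2N$ are skew-symmetric. It follows that
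\[
A_1NC=-N^\tr A_1C=-N^\tr A_2=A_2N=A_1CN.
\]
Hence $N$ commutes with $C$ and is a polynomial in $C$. All the matrices $A_1C^j$ with $j\ge0$ are symmetric, so $A_1N$ is symmetric as well as skew-symmetric. This contradicts $N\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Note that a subsheaf of $\Ts$ of slope greater than $\mu(\Ts)$ automatically has rank less than $n-1$, so its existence makes $\Ts$ slope-unstable.

\subsubsection{Singular hyperplanes and compressible pencils}

The first and the third condition of item \ref{one} each imply $c_1(\Ts)=0$, the first by \eqref{chern}. Conversely, assume $c_1(\Ts)=0$. Lemma \ref{plucker}\,i) gives a subspace $W\subset V$ of dimension $n-1$ killed by $\nabla\sigma$. The quotient $\Ts/(W\otimes\opn)$ is a subsheaf of rank $0$ of $(V/W)\otimes\opn$, so $\Ts=W\otimes\opn$. Moreover $W\subset\ker A_1\cap\ker A_2$, so in suitable coordinates $\sigma$ involves only two variables. The only non-zero maximal minor of $\nabla\sigma$ is then a binary quadratic form, which is a product of two linear forms. This proves item \ref{one}.

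In particular, the singular divisor is always a sum of $l$ hyperplanes. So $l=1$ in item \ref{two} and $l=0$ in items \ref{three} and \ref{four}. By \eqref{chern}, $c_1(\Ts)$ equals $-1$ and $-2$, respectively.

In either case, if $\sigma$ is compressible, then $\Ts$ contains $\opn$, whose slope is $0>\mu(\Ts)$. This proves item \ref{three} and one implication of item \ref{two}. If $l=1$ and $\sigma$ is incompressible, then by Proposition \ref{bound} a subsheaf of rank $0<p<n-1$ has slope at most $-1/p<-1/(n-1)=\mu(\Ts)$. This completes item \ref{two}.

\subsubsection{Incompressible pencils without singular hyperplanes}

Here $\mu(\Ts)=-2/(n-1)$. If $2r_0\ge n+1$, then $r_0\ge2$, and the subsheaf of Lemma \ref{koszul} satisfies
\[
\mu(\calr)=-\frac1{r_0-1}\ge-\frac2{n-1}=\mu(\Ts).
\]
When $2r_0>n+1$ the inequality is strict, which proves iii). When $2r_0=n+1$ the rank of $\calr$ is $(n-1)/2$, so $\Ts$ is not slope-stable.

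Now assume $2r_0\le n+1$. Let $\calk\subset\Ts$ be a subsheaf of rank $0<p<n-1$ with $\mu(\calk)\ge\mu(\Ts)$, and write $c_1(\calk)=-e$. We have $e\ge1$ by Proposition \ref{bound}, and
\[
e(n-1)\le2p<2(n-1).
\]
Therefore $e=1$ and $n-1\le2p$. If $p\ge2$, Proposition \ref{bound} gives $p+1\le r_0$. If $p=1$, the last display forces $n=3$, and Lemma \ref{dim3} gives the same inequality. Hence
\[
n-1\le2p\le2r_0-2\le n-1.
\]
Equality holds throughout, that is, $2r_0=n+1$ and $\mu(\calk)=\mu(\Ts)$. So no such $\calk$ exists when $2r_0<n+1$, and no subsheaf has slope greater than $\mu(\Ts)$ when $2r_0=n+1$. This proves i) and ii), and with them Theorem \ref{main}.\qed

\begin{remark}
In the proof of item \ref{four}, once \eqref{incompressible} and \eqref{chern} are known, the symmetry of $A_1,A_2$ is used only in Lemma \ref{dim3}. The argument therefore applies to any $2\times m$ matrix of linear forms with $m\ge5$ whose columns are independent over $\kappa$ and whose maximal minors are coprime. Its kernel satisfies i), ii) and iii) with $m$ in place of $n+1$. Here $r_0$ is the largest dimension of a space of constant vectors killed by a non-trivial $\kappa$-linear combination of the rows. For odd $m$, this is the criterion of \cite{C}.

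For $m=4$ symmetry cannot be dropped, which explains why $\PP^3$ needs its own lemma. Indeed, the matrix
\[
\begin{pmatrix}x_1&-x_0&0&x_3\\0&x_2&-x_1&x_0\end{pmatrix}
\]
has independent columns, coprime minors and $r_0=1$. It kills $(x_0,x_1,x_2,0)^\tr$, so its kernel, which has slope $-1$, contains $\calo_{\PP^3}(-1)$ and is not slope-stable.
\end{remark}

\end{document}
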